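# Short proofs of the Pan–Sun identity and its Catalan congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan and Sun proved a three-parameter binomial identity and used it to evaluate weighted sums of Catalan numbers modulo a prime. We prove the identity by counting one family of marked dominoes in two orders. We then prove the Catalan congruence, for every prime, by a direct coefficient extraction that needs neither the identity nor Dirichlet's theorem. Both proofs rest on the factorization $1+s^3=(1+s)(1-s+s^2)$.

## 1. Introduction

We use $\binom xk=x(x-1)\cdots(x-k+1)/k!$ for integers $k\ge0$, and $\binom xk=0$ for $k<0$. The symbol $[A]$ is $1$ if the assertion $A$ holds and $0$ otherwise, while $[s^m]f$ is the coefficient of $s^m$ in $f$. We write $(\frac a3)$ for the element of $\{-1,0,1\}$ congruent to $a$ modulo $3$. The Catalan numbers are $C_k=\binom{2k}k-\binom{2k}{k+1}$.

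The main theorem of Pan and Sun is the following identity. Its case $n=l$ had been conjectured by V. J. W. Guo.

**Theorem A** ([PS, Theorem 1.1]). *For all integers $l,m,n\ge0$,*

$$
\sum_{k=0}^l(-1)^{m-k}\binom lk\binom{m-k}n\binom{2k}{k-2l+m}
=\sum_{k=0}^l\binom lk\binom{2k}n\binom{n-l}{m+n-3k-l}.
\tag{1}
$$

Their principal application is the following congruence.

**Theorem B** ([PS, Theorem 1.3]). *Let $p$ be a prime and let $d,r\in\{0,\dots,p-1\}$. Then*

$$
(-1)^r\sum_{k=0}^{p-1}\binom{k+r}rC_{k+d}
\equiv\sum_{0\le k<d}\binom{d-1-k}rC_k
+\sum_{i=0}^r(-1)^i\binom d{r-i}f_i(\varepsilon_i)\pmod p,
\tag{2}
$$

*where $\varepsilon_i=(\frac{p-i-1}3)$ and*

$$
\begin{aligned}
f_i(\varepsilon)={}&\sum_{k=0}^{\lfloor(i+1-\varepsilon)/3\rfloor}
(-1)^{k+\varepsilon}\binom{i+2}{3k+1+\varepsilon}\binom{k+(i-2+\varepsilon)/3}{i}\\
&+[\varepsilon=0\text{ and }3\mid i+1]+[i=0]\bigl(3[\varepsilon=-1]-1\bigr).
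\end{aligned}
$$

### Previous proofs

The simplest proof of Theorem A that I know is the original one [PS, §2]. It forms the generating function in $m$ and splits $\binom{m-k}n$ by the Chu–Vandermonde identity. It rearranges the resulting triple sum and sums it to a coefficient of a two-variable polynomial. It then multiplies by $(1+s)^l$, completes a square and rescales a variable. Krattenthaler observed that (1) also follows from a hypergeometric transformation in [KR], which rests on a cubic transformation of Bailey; see [PS, Remark 1.1(a)]. Pan and Sun suggested that (1) might have a combinatorial interpretation in the spirit of Callan [C], who used weighted domino configurations for a different identity.

The proof of Theorem B in [PS, §4] takes several pages. Two specializations of (1) give the required evaluation when $p\ge4r+7$. Two more give a different formula, valid for all $p$. Dirichlet's theorem on primes in arithmetic progressions then shows that the two formulas agree.

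Later work treats special cases and related sums. Sun and Tauraso [ST] obtained the cases $d=0$, $r\le1$ modulo $p^2$. Chen, Hou and Zeilberger [CHZ] gave a short constant-term proof for $d=r=0$; see also [AZ]. Mattarei and Tauraso [MT, §2] evaluated $\sum_{k<p}C_kx^{k+1}$ modulo odd primes. Differentiating their formula evaluates the weighted sums, but in a different form, so a further identity would be needed to recover (2).

### What is new

The theorems are Pan and Sun's. The contribution here is a simpler proof of each, at full strength.

* **Theorem A becomes a double count.** One order of counting gives the left side of (1) directly. The other gives the right side, after evaluating a single domino in three cases. There is no Chu–Vandermonde identity, triple sum, second variable or completion of a square. The count also supplies a combinatorial interpretation of (1) and explains the vanishing in Guo's conjecture.
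* **Theorem B becomes a direct coefficient computation.** The four applications of (1), the separate argument for large primes, the second formula and Dirichlet's theorem all disappear.

The two proofs are independent, and neither assumes any result of [PS].

## 2. Proof of Theorem A

Take $l$ disjoint dominoes, each consisting of two cells. A *configuration* consists of

* a set $K$ of dominoes;
* a set $J$ of cells containing every cell not covered by $K$;
* an $n$-element subset $M$ of $J$, whose cells are called *marked*.

Give this configuration the weight $s^{|K|}(-s)^{|J|}$, and let $W(s)$ be the sum of all weights.

**Choose $M$ last.** If $|K|=k$, the weight has degree $m$ exactly when $|J|=m-k$, and its sign is then $(-1)^{m-k}$. There are $\binom lk$ choices of $K$. Since $2l-2k$ cells of $J$ are forced, there are $\binom{2k}{k-2l+m}$ choices of $J$. For each of these there are $\binom{m-k}n$ choices of $M$. Hence $[s^m]W$ is the left side of (1).

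**Choose $M$ first.** The remaining choices are now made independently on each domino. Consider a domino with $i$ marked cells. If it is not in $K$, both its cells are in $J$. If it is in $K$, its marked cells are in $J$ and its other cells may or may not be. It therefore contributes the factor

$$
w_i=s^2+s(-s)^i(1-s)^{2-i}.
$$

With $\rho=(1+s)/s$, the three values are

$$
w_0=s-s^2+s^3=\rho^{-1}(s^3+1),\qquad
w_1=s^3,\qquad
w_2=s^2+s^3=\rho\,s^3.
\tag{3}
$$

Multiply over all dominoes. The exponents $i-1$ of $\rho$ add up to $n-l$, whatever $M$ is. What remains is a factor $s^3$ for each domino meeting $M$ and a factor $s^3+1$ for every other domino. The product of these factors is $\sum_L s^{3|L|}$, where $L$ runs over the sets of dominoes covering $M$.

Now sum over $M$. There are $\binom lk\binom{2k}n$ pairs $(L,M)$ with $|L|=k$, so

$$
W(s)=\rho^{\,n-l}\sum_{k=0}^l\binom lk\binom{2k}n s^{3k}
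=\sum_{k=0}^l\binom lk\binom{2k}n s^{3k+l-n}(1+s)^{n-l}.
$$

By the binomial series, $[s^m]W$ is the right side of (1). ∎

**Remarks.**

1. When $n=l$, the powers of $\rho$ cancel, so the total weight for *each fixed* $M$ is a polynomial in $s^3$. This explains and refines the vanishing of Guo's sum when $3\nmid m$.
2. The polynomial $W$ is the generating function that Pan and Sun evaluate algebraically. Their two-variable polynomial is $(w_0+2w_1t+w_2t^2)^l$. The only algebraic input above is (3), which is precisely the case $l=1$ of the theorem.

## 3. Proof of Theorem B

All congruences are modulo $p$, in the ring of rational numbers with denominator prime to $p$. For $0\le i<p$, the polynomial $\binom xi$ has coefficients in this ring, so its residue depends only on the residue of $x$. We also use the rule $\binom{-x-1}i=(-1)^i\binom{x+i}i$, and the following restatement of the definition of $C_k$:

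$$
(-1)^kC_k=[s^{k+1}]\,(1+s)(1-s)^{2k}.
\tag{4}
$$

Combining such a formula with $(1+s)^p\equiv1+s^p$ is the device used in [CHZ, AZ]. The choice of $l$ in Step 1 and the reduction in Step 2 follow [PS].

### Step 1: the case $d=0$

Put $S_r=\sum_{k=0}^{p-1}\binom{k+r}rC_k$. We show that

$$
S_r\equiv f_r(\varepsilon_r)\qquad(0\le r<p).
\tag{5}
$$

If $p=3$, then $(S_0,S_1,S_2)=(4,9,16)$ and $(f_0(-1),f_1(1),f_2(0))=(1,0,1)$, so (5) holds.

Assume $p\ne3$, and put $l=p-1-r$. Then

$$
\binom lh\equiv(-1)^h\binom{h+r}r\qquad(-r\le h<p).
\tag{6}
$$

For $h\ge0$ this follows from $l\equiv-r-1$, and for $h<0$ both sides vanish. By (6), (4) and the binomial theorem,

$$
\begin{aligned}
S_r\equiv\sum_{k=0}^l\binom lk(-1)^kC_k
&=[s^{l+1}]\,(1+s)\bigl(s+(1-s)^2\bigr)^l\\
&=[s^{p-r}]\,(1+s)^{r+2-p}(1+s^3)^l.
\end{aligned}
$$

Now $(1+s)^{-p}\equiv1-s^p+s^{2p}-\cdots$. The terms after the first affect this coefficient only when $r=0$, and then contribute $-1$. Hence

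$$
S_r+[r=0]\equiv\sum_{\substack{0\le j\le r+2\\ 3\,\mid\, p-r-j}}\binom{r+2}j\binom l{(p-r-j)/3}.
\tag{7}
$$

It remains to put (7) in the notation of the theorem. The integer $h=(p-r-j)/3$ lies in the range of (6), because $p\ge3h\ge p-2r-2\ge-2r$. Therefore

$$
\binom lh\equiv(-1)^{h+r}\binom{-h-1}r\equiv(-1)^{j-1}\binom{(j+r)/3-1}r.
$$

The last step uses $-h\equiv(j+r)/3$ and $(-1)^{h+r}=(-1)^{p-j}\equiv(-1)^{j-1}$, both of which hold also for $p=2$.

The indices in (7) are exactly $j=3k+1+\varepsilon_r$ with $0\le k\le\lfloor(r+1-\varepsilon_r)/3\rfloor$. Thus the right side of (7) is congruent, term by term, to the sum in the definition of $f_r(\varepsilon_r)$. Since $3\nmid p$, the bracket terms in that definition add up to $-[r=0]$. This proves (5).

### Step 2: shifting by $d$

For $0\le k\le p-2$, formula (4) gives

$$
(-1)^{p+k}C_{p+k}\equiv[s^{p+k+1}]\,(1-2s^p+s^{2p})(1+s)(1-s)^{2k}=-2(-1)^kC_k.
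$$

Only the term $-2s^p$ contributes, because $2k+1<p+k+1<2p$. Hence $C_{p+k}\equiv2C_k$.

Put $u(k)=\binom{d-1-k}r$, so that $u(p+k)\equiv u(k)$. Since $d\le p-1$, the left side of (2) is

$$
\sum_{k=d}^{p+d-1}u(k)C_k
\equiv\sum_{k=d}^{p-1}u(k)C_k+2\sum_{k=0}^{d-1}u(k)C_k
=\sum_{k=0}^{d-1}u(k)C_k+\sum_{k=0}^{p-1}u(k)C_k.
$$

Finally,

$$
u(k)=[s^r]\,(1+s)^d(1+s)^{-k-1}=\sum_{i=0}^r(-1)^i\binom d{r-i}\binom{k+i}i.
$$

So $\sum_{k=0}^{p-1}u(k)C_k=\sum_{i=0}^r(-1)^i\binom d{r-i}S_i$, and (2) follows from (5). ∎

## 4. Power sums

The congruence announced in the abstract of [PS] follows by a change of basis. Let $R(d,r)$ denote the right side of (2), which depends on $p$ only through $p\bmod3$. Newton's interpolation formula in the variable $-k-1$ gives

$$
k^r=\sum_{i=0}^r a_{r,i}\binom{-k-1}i,
\qquad
a_{r,i}=\sum_{j=0}^i(-1)^{i-j}\binom ij(-j-1)^r\in\mathbb Z.
$$

By Theorem B, every prime $p>\max\{d,r\}$ satisfies

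$$
\sum_{k=1}^{p-1}k^rC_{k+d}\equiv\sum_{i=0}^r a_{r,i}R(d,i)-[r=0]\,C_d\pmod p.
$$

Evaluating the right side for $p\equiv1$ and $p\equiv2\pmod3$ gives the explicit constants $F(d,r)$ and $G(d,r)$ required there. For example, $F(0,2)=-2/3$ and $G(0,2)=-1/3$.
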